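\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\gr}{\operatorname{gr}}
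\newcommand{\ch}{\operatorname{ch}}

\title[Minimal $\W$-algebras of orthogonal Lie algebras as cosets]{Minimal $\W$-algebras of orthogonal Lie algebras as cosets at non-negative integer levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r\geq 3$ and $\ell\geq 0$ be integers. We show that the simple minimal $\W$-algebra of $\so_{r+4}$ at level $\ell$ is a $\Z_2$-orbifold of the relative semi-infinite cohomology of $L_{\ell+r/2}(\osp_{\ell+2|2})$ tensored with free fermions, and hence a quotient of a diagonal coset. In type $B$ this proves a conjecture of Arakawa, Creutzig, Kontrec, Linshaw and Sopin. Their second conjecture, that two associated families of affine cosets are isomorphic and lisse, fails for all values of the parameters. We show that one coset is the simple quotient of the other by a non-zero ideal.
\end{abstract}
\maketitle

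\section{Introduction}

Let $r\geq 3$ and $\ell\geq 0$ be integers. Let $\W^\ell$ be the $\W$-algebra of $\so_{r+4}$ at level $\ell$ for a minimal nilpotent element \cite{KW2}, and $\W_\ell$ its simple quotient. It contains currents of $\sll_2$ and of $\so_r$ at the levels
\[
s=\ell+\tfrac r2,\qquad n=\ell+2 .
\]
The quantum Hamiltonian reduction of $L_\ell(\so_{r+4})$ vanishes \cite{A1}, so the usual way of studying a simple $\W$-algebra is not available. For even $r$ the algebra $\W_\ell$ is lisse \cite{AM}, and Arakawa, Creutzig, Kontrec, Linshaw and Sopin \cite{ACKLS} recently proved that it is not rational, by means of the following construction.

Let $\cF$ be the vertex superalgebra of free fermions on $\C^n\otimes\C^r$ and set
\[
\cV=L_s(\osp_{n|2})\otimes \cF .
\]
The diagonal $\so_n$-currents in $\cV$ have level $-2(n-2)$, so that relative semi-infinite cohomology is defined. Let $\cK\subset\cV$ be their commutant. Let $I\subset \cK$ be the ideal generated by the Goddard--Kent--Olive Virasoro element of the two $\so_n$-actions if $n\geq3$, and by the diagonal current if $n=2$. Our first result is

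\begin{theorem}[{Theorem \ref{thm:main}}]\label{intro A}
Let $r\geq3$ and $\ell\geq0$. The cohomology $H^{\frac\infty2+j}(\widehat{\so}_n,\so_n;\cV)$ vanishes for $j\neq0$ and equals $\cK/I$ for $j=0$. Moreover,
\[
\W_\ell\simeq H^{\frac\infty2+0}(\widehat{\so}_n,\so_n;\cV)^{O_n}.
\]
\end{theorem}

For even $r$ this is \cite[Main Theorems 2 and 3]{ACKLS}. For odd $r$, that is in type $B$, it is the realization predicted in \cite[Conjecture 9.10]{ACKLS}. There it has only been known for $\ell=0$ and $r\geq5$, by a computer-assisted argument \cite[Main Theorem 4]{ACKLS}. The analogue at level $-1$, which involves no cohomology, is due to \cite{CFKLN}. As a consequence, the structure theory of \cite{ACKLS} has a counterpart in type $B$.

\begin{corollary}[{Corollary \ref{cor:main}}]
Let $r\geq3$ be odd and $\ell\geq0$. Then $\W_\ell$ is quasi-lisse, with the nilpotent cone of $\sll_2$ as associated variety, and it has a logarithmic module with finite-dimensional graded pieces. The maximal ideal of $\W^\ell$ is generated by that of its affine subalgebra.
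\end{corollary}

We then turn to the cosets
\begin{align*}
\cA^\sharp&=\Com\big(L_n(\so_r),\W_\ell\big)^{O_r}, &\cA&=\Com\big(L_s(\sll_2),\cA^\sharp\big),\\
\cC^\sharp&=\Com\big(L_{-2s}(\so_n),L_s(\osp_{n|2})\big)^{O_n}, &\cC&=\Com\big(L_s(\sll_2),\cC^\sharp\big).
\end{align*}
We will see that the affine subalgebras appearing here are indeed simple. For $\ell\geq1$, a coincidence of truncation curves of the universal algebra of \cite{CKL} led to the expectation $\cA^\sharp\simeq\cC^\sharp$ \cite[(1.2)]{ACKLS}. Accordingly, \cite[Conjecture 1.1]{ACKLS} states that $\cA$ and $\cC$ are isomorphic, lisse and not rational. The actual relation is as follows.

\begin{theorem}[{Theorem \ref{thm:cosets}}]\label{intro B}
Let $r\geq3$ and $\ell\geq1$.
\begin{enumerate}[leftmargin=*]
\item The algebras $\cA^\sharp$ and $\cA$ are simple. There are surjective homomorphisms $\cC^\sharp\to\cA^\sharp$ and $\cC\to\cA$, bijective in conformal weights less than $\frac12(r+1)(r+5)$.
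\item Neither homomorphism is injective. Hence $\cC^\sharp\not\simeq\cA^\sharp$ and $\cC\not\simeq\cA$.
\item The algebras $\cC^\sharp$ and $\cC$ are not lisse.
\item The algebra $\cA$ is $\Z_{\geq0}$-graded of CFT type, has $\cA_1=0$, and is not rational.
\end{enumerate}
\end{theorem}

Thus \cite[Conjecture 1.1]{ACKLS} is false for every $(r,\ell)$, although the two sides cannot be told apart below weight $16$. The conjectured isomorphism holds once $\cC$ is replaced by its simple quotient. We do not decide whether $\cA$ is lisse.

The proof of Theorem \ref{intro A} follows the outline of \cite{ACKLS}: a uniqueness theorem gives a map from $\W^\ell$, and a trace identity shows that it is onto. The difficulty for odd $r$ is that $\widehat{\sll}_2$ is not integrable, and integrability enters \cite{ACKLS} twice. First, the description of $L_s(\osp_{n|2})$ through invariant theory of arc spaces \cite{CLS} requires $s\in\Z$. We instead reach level $s$ from level $-\frac12$ by tensoring with level one modules, and get simplicity from a Casimir estimate. Second, the trace identity used there, due to Jin (see \cite[Theorem 2.4]{ACKLS}), concerns the top space of a Ramond twisted module, and this space is infinite-dimensional for odd $r$. We shift the grading by a Cartan element of $\so_r$ instead. The top space is then finite-dimensional and satisfies a different identity, see Proposition \ref{prop:trace}. The argument is uniform in $r$ and $\ell$, and it gives generation, simplicity and the ideal $I$ at the same time.

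\section{Affine vertex algebras and $\W$-algebras}

\subsection{Conventions}
Throughout, $r,\ell,n,s$ are as above and
\[
\fa=\so_n,\qquad \fb=\sll_2,\qquad k=-2s=4-r-2n,\qquad D=n+r .
\]
For a Lie algebra $\mathfrak g$ we put $\mathfrak g_-=t^{-1}\mathfrak g[t^{-1}]$. Modules over $\widehat{\fa}$ are graded and bounded below, with finite-dimensional graded pieces on which $\fa$ acts semisimply. Products of fields are normally ordered.

Levels of $\so_N$ refer to the form $\frac12\operatorname{tr}_{\C^N}$, also for $N\leq4$. Currents $A^{ab}=-A^{ba}$ of $\so_N$ are normalized so that $A^{ab}$ acts on an orthonormal basis by $v_c\mapsto\delta_{bc}v_a-\delta_{ac}v_b$. If their level is $\kappa$, we write
\[
\Omega_A=\tfrac12\sum_{a,b}A^{ab}A^{ba},\qquad \omega_A=\frac{\Omega_A}{2(\kappa+N-2)} .
\]
The zero mode of $\Omega_A$ acts on a highest weight vector of weight $\lambda$ by
\begin{equation}\label{eq:casimir}
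c(\lambda)=\sum_i\lambda_i(\lambda_i+N-2i)\geq0 .
\end{equation}
If $N\geq3$ and the module is integrable, then $\kappa\geq\lambda_1\geq|\lambda_i|$. The Casimir field $\Omega_\fb$ of $\fb=\langle e,H,f\rangle$ is normalized to have eigenvalue $\frac12p(p+2)$ on highest weight $p$.

\subsection{Minimal $\W$-algebras}
The algebra $\W^\ell$ is freely generated by the currents of $\fb\oplus\so_r$, even fields $G$ of weight $\frac32$ spanning $\C^2\otimes\C^r$, and a conformal vector of central charge
\[
c_\ell=\frac{\ell(r+4)(r+3)}{2D}-6\ell+r-2,
\]
see \cite{KW2}. The group $O_r$ acts on it by automorphisms. We use the following form of the uniqueness theorem, see also \cite[Theorem 2.3]{ACKLS}.

\begin{theorem}[{\cite[Theorem 3.1]{ACKL}}]\label{thm:unique}
Let $\cD$ be strongly generated by currents of $\fb\oplus\so_r$ at the non-zero levels $s$ and $n$, by even primary fields $G$ of weight $\frac32$ spanning $\C^2\otimes\C^r$, and by a conformal vector of central charge $c_\ell$. If the pairing $G_{(2)}G$ is non-degenerate, then $\cD$ is a quotient of $\W^\ell$.
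\end{theorem}

\subsection{Free fermions}
The algebra $\cF$ is generated by odd fields $\psi^a(u)$, for $1\leq a\leq n$ and $u\in\C^r$, with $\psi^a(u)_{(0)}\psi^b(v)=\delta_{ab}(u,v)$. For an orthonormal basis $u_i$ of $\C^r$, the fields
\[
F^{ab}=\sum_i\psi^a(u_i)\psi^b(u_i),\qquad J(u,v)=\sum_a\psi^a(u)\psi^a(v)
\]
generate $L_r(\fa)\otimes L_n(\so_r)$. This embedding is conformal \cite{GNO}. That is, if $T$ is the conformal vector of $\cF$ and $\Omega_r$ the Casimir field of $\so_r$, then
\begin{equation}\label{eq:conf}
\Omega_F+\Omega_r=2(n+r-2)\,T .
\end{equation}
This identity also holds for $r=1,2$. The next lemma is a special case of level-rank duality \cite{H}.

\begin{lemma}\label{lem:fermion}
If $n\geq3$, then $\Com(L_n(\so_r),\cF)^{O_r}=L_r(\fa)$.
\end{lemma}
\begin{proof}
Let $v$ be an $\widehat\fa$-highest weight vector of weight $\lambda$ in the commutant. By \eqref{eq:conf} its conformal weight is $c(\lambda)/2(n+r-2)$. Since $|\lambda_i|\leq r$, this is at most $\frac12\sum|\lambda_i|$, with equality only for $\lambda=0$ and $\lambda=(r,0,\dots,0)$. Every vector of weight $\lambda$ in $\cF$ has conformal weight at least $\frac12\sum|\lambda_i|$. So, up to a scalar, $v$ is $\one$ or the product of the $r$ fermions of weight $(1,0,\dots,0)$. On the latter $O_r$ acts by the determinant.
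\end{proof}

\subsection{Semi-infinite cohomology}
For an $\widehat\fa$-module $M$ of level $-2(n-2)$ we abbreviate $H^j(M)=H^{\frac\infty2+j}(\widehat\fa,\fa;M)$ \cite{FGZ}. Call an $\widehat\fa$-module of any level \emph{tilting} if both it and its contragredient are free over $U(\fa_-)$. Direct summands of a tilting module, and its tensor products with arbitrary modules, are tilting.

\begin{theorem}[\cite{FGZ,V}]\label{thm:semi}\leavevmode
\begin{enumerate}[leftmargin=*]
\item If $M$ is tilting of level $-2(n-2)$, then $H^j(M)=0$ for $j\neq0$. The natural map $M^{\fa[t]}\to H^0(M)$ is surjective, with kernel $M^{\fa[t]}\cap\fa[t^{-1}]M$.
\item If $M$ has level $k$, then $v\mapsto v\otimes\one$ induces $M^{\fa[t]}\simeq H^0(M\otimes V^r(\fa))$.
\end{enumerate}
\end{theorem}

We recall the reason. In (1), the spectral sequence starting with $t\fa[t]$-cohomology gives $H^{>0}(M)=0$ and the surjectivity. The one starting with $\fa_-$-homology gives $H^{<0}(M)=0$ and embeds $H^0(M)$ in $M/\fa[t^{-1}]M$. Statement (2) is the semi-infinite Shapiro lemma.

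\section{The affine vertex superalgebra of $\osp_{n|2}$}

\subsection{Free field realization}
Let $\fs=\osp_{n|2}$. Indices $\sigma,\tau$ run over $\{+,-\}$, and $\epsilon_{\sigma\tau}$ is skew with $\epsilon_{+-}=1$. The algebra $V^s(\fs)$ is generated by $\fa$-currents $E^{ab}$ of level $k$, by $\fb$-currents of level $s$, written as
\[
X_{++}=2e,\qquad X_{+-}=X_{-+}=-H,\qquad X_{--}=-2f,
\]
and by odd currents $Q^a_\sigma$ spanning $\C^n\otimes\C^2$, with
\begin{equation}\label{eq:QQ}
Q^a_\sigma(z)Q^b_\tau(w)\sim\frac{k\,\delta_{ab}\epsilon_{\sigma\tau}}{(z-w)^2}+\frac{\delta_{ab}X_{\sigma\tau}(w)+\epsilon_{\sigma\tau}E^{ab}(w)}{z-w}.
\end{equation}
The Sugawara vector $\omega_\fs$ is given by
\begin{equation}\label{eq:sugawara}
2D\,\omega_\fs=S+2\Omega_\fb-\Omega_E,\qquad S=\sum_a\big(Q^a_+Q^a_--Q^a_-Q^a_+\big).
\end{equation}
Hence, if $v$ is killed by all positive modes and is a highest weight vector of weight $(\lambda,p)$ for $\fa\oplus\fb$, then
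\begin{equation}\label{eq:L0}
2D\,L_0v=\big(p(p+2-n)-c(\lambda)\big)v-2\sum_aQ^a_{-,0}Q^a_{+,0}\,v .
\end{equation}

Write $2s=2m-\varepsilon$ with $m\in\Z$ and $\varepsilon\in\{0,1\}$. Since $r\geq3$, we have $m\geq n$. Let $\cS$ be the free field algebra with even generators $\beta^a_i,\gamma^a_i$ and odd generators $\xi_{\sigma i},\eta_{\sigma i}$, for $1\leq i\leq m$. If $\varepsilon=1$, we add odd generators $\chi^a$ and even generators $\phi_\sigma$. All generators have weight $\frac12$, and the pairings are
\[
\gamma^a_{i\,(0)}\beta^b_j=\delta_{ab}\delta_{ij},\quad
\eta_{\sigma i\,(0)}\xi_{\tau j}=\epsilon_{\sigma\tau}\delta_{ij},\quad
\chi^a_{(0)}\chi^b=\delta_{ab},\quad
\phi_{\sigma\,(0)}\phi_\tau=\epsilon_{\sigma\tau}.
\]
By Wick's theorem there is a homomorphism $V^s(\fs)\to\cS$ given by
\begin{align*}
E^{ab}&=\sum_i(\beta^a_i\gamma^b_i-\beta^b_i\gamma^a_i)+\varepsilon\chi^a\chi^b,\\
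X_{\sigma\tau}&=\sum_i(\xi_{\sigma i}\eta_{\tau i}+\xi_{\tau i}\eta_{\sigma i})+\varepsilon\phi_\sigma\phi_\tau,\\
Q^a_\sigma&=\sum_i(\beta^a_i\eta_{\sigma i}+\gamma^a_i\xi_{\sigma i})+\varepsilon\chi^a\phi_\sigma .
\end{align*}
Let $\bL$ be its image. For even $r$ the simplicity of $\bL$ is proven in \cite{CLS}.

\begin{proposition}\label{prop:simple}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The $\widehat\fb$-module $\bL$ is completely reducible. A $\widehat\fb$-highest weight vector of weight $p$ in $\bL$ satisfies $p\leq r+2n-2$ and has conformal weight at least $p$.
\item The algebra $\bL$ is simple, that is, $\bL=L_s(\fs)$. Its $\fa$-currents and $\fb$-currents generate simple affine vertex algebras.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The fields $\xi,\eta$ generate an integrable $\widehat\fb$-module of level $m$. The fields $\phi$ generate a sum of two admissible modules of level $-\frac12$. By \cite[Corollary 4.1]{KW1}, the tensor product of an integrable and an admissible module is a direct sum of admissible modules. Hence so is $\cS$. If $r$ is even, then $p\leq s$. If $r$ is odd, then $s+2=\frac{r+2n}2$ in lowest terms, and the admissible modules with finite-dimensional top space are those with $p\leq r+2n-2$.

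By complete reducibility, a highest weight vector is non-zero in $\bL/\fb_-\bL$. This quotient is spanned by monomials in negative modes of $E$ and $Q$. A monomial of $H$-weight $p$ has at least $p$ factors.

(2) Suppose that $\bL$ has a non-zero proper ideal, of lowest conformal weight $N>0$. In its weight $N$ part choose an $\fa$-highest weight vector $v$ whose $H$-weight $p$ is maximal. It is killed by $e_0$ and all $Q^a_{+,0}$. By \eqref{eq:L0} and (1),
\[
2DN\leq p(p+2-n)\leq pD .
\]
Since $L_0\geq\frac12H_0$ on $V^s(\fs)$, equality holds. So $p=2N$ and $p=r+2n-2$. This forces $r$ to be even, and then it contradicts $p\leq s$.

The $\fb$-currents generate a simple algebra by (1). So do the $\fa$-currents: as $k+n-2<0$, a singular vector in $V^k(\fa)$ has non-positive conformal weight by \eqref{eq:casimir}.
\end{proof}

\subsection{Tilting property}
Filter $\cS$ by the number of generating fields. Then $\gr\cS$ is the free supercommutative algebra on the generators and their derivatives.

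\begin{proposition}\label{prop:tilting}
The space $\gr(\fa_-\cS)$ is the ideal generated by the symbols of the $\partial^jE^{ab}$. The $\widehat\fa$-modules $\bL$ and $\bL':=\bL^{\fb[t]}$ are self-dual and tilting.
\end{proposition}
\begin{proof}
Give $\partial^j\beta^a_i$ the auxiliary degree $-ai-i^2/4$, give $\partial^j\gamma^a_i$ the degree $ai-i^2/4$, and give all other variables degree zero. Then $\beta^a_i\gamma^b_i$ has degree $(b-a)i-i^2/2$. For $a<b$, the part of highest degree of the symbol of $\partial^jE^{ab}$ is therefore
\begin{equation}\label{eq:leading}
\partial^j\big(\beta^a_{b-a}\gamma^b_{b-a}\big).
\end{equation}
Different pairs $(a,b)$ involve disjoint sets of variables. The equations $\partial^j(xy)=0$, $0\leq j\leq N$, define a union of linear subspaces of codimension $N+1$. So the elements \eqref{eq:leading} form a regular sequence, and $\gr\cS$ is free over the polynomial ring they generate. A homogeneous basis is then also a basis over the polynomial ring in the symbols of the $\partial^jE^{ab}$. It lifts to a $U(\fa_-)$-basis of $\cS$, compatibly with the filtrations. This proves the first assertion and the freeness of $\cS$.

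The algebra $\cS$ has a non-degenerate invariant bilinear form with $(\one,\one)=1$. The radical of its restriction to $\bL$ is a proper $\widehat\fs$-submodule, so it is zero by Proposition \ref{prop:simple}. Hence $\bL$ is a self-dual direct summand of $\cS$. By complete reducibility over $\widehat\fb$, the space $\bL'$ is a self-dual direct summand of the $\widehat\fa$-module $\bL$.
\end{proof}

Let $\Lambda$ be the exterior algebra on the modes $Q^a_{\sigma,-j}$, $j\geq1$, where $Q^a_{\sigma,-j}$ has degree $j$. The lowest degree in which an integral weight $\lambda=(\lambda_i)$ of $\fa$ occurs in $\Lambda$ is
\[
d(\lambda)=\sum_i\Big\lfloor\frac{(|\lambda_i|+1)^2}4\Big\rfloor .
\]
Since the graded pieces of $\Lambda$ are $\fa$-modules, $d$ is non-decreasing on dominant weights for the dominance order. By the Poincar\'e--Birkhoff--Witt theorem, antisymmetrized products define an $\fa\oplus\fb$-equivariant surjection
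\begin{equation}\label{eq:Lambda}
\Lambda\longrightarrow\overline\bL:=\bL/(\fa_-+\fb_-)\bL .
\end{equation}
Similarly, $\bL/\fa_-\bL$ is spanned by $U(\fb_-)\Lambda$, so $\lambda$ occurs in it only in degrees $\geq d(\lambda)$. Note that $\bL'/\fa_-\bL'\simeq\overline\bL{}^{\,\fb}$ by Proposition \ref{prop:simple}.

\begin{lemma}\label{lem:low}
The map \eqref{eq:Lambda} is injective on vectors of weight $\lambda$ and degree at most $d(\lambda)+1$.
\end{lemma}
\begin{proof}
Suppose that such a vector $u\neq0$ lies in the kernel. Then
\[
u+\sum_{\sigma,\tau}X_{\sigma\tau,-1}u^{\sigma\tau}\in\fa_-\cS
\]
for some $u^{\sigma\tau}=u^{\tau\sigma}\in\Lambda$ of weight $\lambda$ and degree $d(\lambda)$. Pass to the terms with the largest number of currents, and keep the notation for them. They are not all zero.

Consider the homomorphism on $\gr\cS$ which sends $\beta^a_i$ to $\delta_{ai}$, kills the derivatives of $\beta$ as well as $\gamma,\chi,\phi$ and their derivatives, and fixes the remaining variables. It kills $\gr(\fa_-\cS)$ by Proposition \ref{prop:tilting}. As $m\geq n$, it embeds $\Lambda$ via $\partial^jQ^a_\sigma\mapsto\partial^j\eta_{\sigma a}$. We obtain
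\[
u+2\sum_{\sigma,\tau,i}\xi_{\sigma i}\,\eta_{\tau i}\,u^{\sigma\tau}=0 .
\]
Hence $u=0$, and $\sum_\tau Q_{\tau,-1}(v)\,u^{\sigma\tau}=0$ in $\Lambda$ for all $v\in\C^n$, where $Q_\tau(v)=\sum_av_aQ^a_\tau$. Having minimal degree, the $u^{\sigma\tau}$ only involve modes of $Q_\pm(v')$ with $v'$ in one isotropic subspace. Choosing $v$ outside this subspace gives $u^{\sigma\tau}=0$, a contradiction.
\end{proof}

\subsection{A logarithmic module}
As in \cite{ACKLS}, logarithmic modules come from finite-dimensional $\fs$-modules.

\begin{proposition}\label{prop:log}
There is a graded $\bL$-module $M$ whose top space contains $\fa$-invariant $\fb$-highest weight vectors $x\neq y$ of weight $n-2$ with $L_0x=L_0y=\frac nD(y-x)$.
\end{proposition}
\begin{proof}
Let $V$ be the natural $\fs$-module, with odd basis vectors $\chi^a$, even basis vectors $\phi_\sigma$, and
\[
Q^a_\sigma\chi^b=\delta_{ab}\phi_\sigma,\qquad Q^a_\sigma\phi_\tau=\epsilon_{\sigma\tau}\chi^a .
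\]
For each $i$ the fields $\beta^a_i,\xi_{\sigma i}$ span a copy of $V$, up to parity. Their products over $i=1,\dots,n$ span a copy of $V^{\otimes n}$ in $\cS$ which is killed by the positive modes of $\widehat\fs$. Let $M$ be the $\bL$-module it generates. In $S^{n-1}V\otimes V\subset V^{\otimes n}$, with primes marking the second factor, put
\[
x=\phi_+^{n-2}(\phi_+\phi_-'-\phi_-\phi_+'),\qquad y=\phi_+^{n-2}\sum_b\chi^b\chi'^b .
\]
Then $Q^a_+x=Q^a_+y=\phi_+^{n-1}\chi'^a-\phi_+^{n-2}\chi^a\phi'_+$. Applying $Q^a_-$ and summing over $a$ gives $n(x-y)$. Now use \eqref{eq:L0} with $\lambda=0$ and $p=n-2$.
\end{proof}

\section{The diagonal coset}

\subsection{Generating fields}
Recall that $\cV=\bL\otimes\cF$ and $\cK=\cV^{\fa[t]}$ for the diagonal currents $E+F$. Write $v\equiv w$ if $v-w\in\fa[t^{-1}]\cV$, and set $R=\cK\cap\fa[t^{-1}]\cV$. By Proposition \ref{prop:tilting} and Theorem \ref{thm:semi}, the space $R$ is an ideal and
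\begin{equation}\label{eq:H0}
H^0(\cV)=\cK/R,\qquad H^j(\cV)=0\quad(j\neq0).
\end{equation}
If $E+F=A+B$ is a decomposition into commuting currents, then
\begin{equation}\label{eq:AB}
\Omega_A-\Omega_B=\tfrac12\sum_{a,b}(E+F)^{ab}_{-1}(A-B)^{ba}\equiv0 .
\end{equation}
The shifted levels of $E$ and $F$ are $2-D$ and $D-2$. So \eqref{eq:AB} gives $\omega_E+\omega_F\equiv0$. We put
\[
\omega=\omega_\fs-\omega_E+T-\omega_F\in\cK .
\]

\begin{lemma}\label{lem:ideal}
We have $I\subset R$, and $\omega$ is a conformal vector of $\cK/I$ of central charge $c_\ell$, inducing the grading inherited from $\cV$. Moreover, $R\cap(V^k(\fa)\otimes\cF)\subset I$.
\end{lemma}
\begin{proof}
The central charge of $\omega$ is
\[
\frac{s(n-2)(n-3)}{D}+\frac{nr}2-n(n-1)=c_\ell .
\]

Let $n\geq3$. The ideal $I$ is generated by $\omega'=\omega_E+\omega_F-\omega_{E+F}$ \cite{GKO}, which lies in $R$. The conformal vector of $\cK$ is $\omega+\omega'$, which gives the second assertion. On $\cK$ the operator $L_0'=\omega'_{(1)}$ is the sum of the Sugawara operators of $E$ and $F$. On $V^k(\fa)\otimes\cF$ these commute and are diagonalizable with non-negative eigenvalues. Their common kernel is $\one\otimes\cF^{\fa[t]}$, and it meets $\fa[t^{-1}]\cV$ trivially. Hence $L_0'$ is invertible on $R\cap(V^k(\fa)\otimes\cF)$. As $L_0'\cK\subset I$, the last assertion follows.

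Let $n=2$. Then $\cV$ is a direct sum of Fock modules for the Heisenberg algebra of $E^{12}$ and $F^{12}$, and the current $(E+F)^{12}$ is null. Inspecting each Fock module gives $R=\sum_{j>0}(E+F)^{12}_{-j}\cK=I$, cf.\ \cite[Proposition 4.2]{ACKLS}. By \eqref{eq:AB}, the modes of $\omega_E+\omega_F$ map $\cK$ into $\fa[t^{-1}]\cV$. So $\omega$ and $\omega_\fs+T$ define the same operators $L_j$, $j\geq-1$, on $\cK/I$.
\end{proof}

The algebra $\cK^{O_n}$ contains the currents $X_{\sigma\tau}$ and $J(u,v)$, and the even fields
\[
G_\sigma(u)=\sum_aQ^a_\sigma\psi^a(u),\qquad u\in\C^r .
\]
Let $\cD\subset(\cK/I)^{O_n}$ be the subalgebra generated by these fields and $\omega$. From \eqref{eq:QQ} we get
\begin{align}
-G_\sigma(u)_{(2)}G_\tau(v)&=kn\,\epsilon_{\sigma\tau}(u,v)\one,\label{eq:GG2}\\
-G_\sigma(u)_{(1)}G_\tau(v)&=k\,\epsilon_{\sigma\tau}J(u,v)+n(u,v)X_{\sigma\tau},\label{eq:GG1}\\
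-G_\sigma(u)_{(0)}G_\tau(v)&=(u,v)\sum_aQ^a_\sigma Q^a_\tau+X_{\sigma\tau}J(u,v)\label{eq:GG0}\\
&\quad+\epsilon_{\sigma\tau}\Big(\sum_{a,b}E^{ab}\psi^a(u)\psi^b(v)+k\sum_a(\partial\psi^a(u))\psi^a(v)\Big).\nonumber
\end{align}
Fix isotropic vectors $u_\pm\in\C^r$ with $(u_+,u_-)=1$, and put $h=J(u_+,u_-)$. Let $\Omega_{r-2}$ be the Casimir field of the subalgebra $\so_{r-2}$ fixing $u_\pm$, and set
\[
Y=G_-(u_-)_{(0)}G_+(u_+)-G_+(u_-)_{(0)}G_-(u_+).
\]

\begin{proposition}\label{prop:map}
In $\cK/I$ we have
\begin{equation}\label{eq:Y}
Y=2D\,\omega-2\Omega_\fb-2\Omega_r+\Omega_{r-2}-hh-k\,\partial h .
\end{equation}
The algebra $\cD$ is a quotient of $\W^\ell$.
\end{proposition}
\begin{proof}
Decompose $F=F_1+F_2$ and $T=T_1+T_2$ according to $\C^r=\langle u_\pm\rangle\oplus\langle u_\pm\rangle^\perp$. Then
\begin{align*}
2\sum_{a,b}E^{ab}\psi^a(u_-)\psi^b(u_+)&=\Omega_E+\Omega_{F_1}-\Omega_{E+F_1},\\
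2\sum_a(\partial\psi^a(u_-))\psi^a(u_+)&=2T_1-\partial h .
\end{align*}
By \eqref{eq:AB} we have $\Omega_E\equiv\Omega_F$ and $\Omega_{E+F_1}\equiv\Omega_{F_2}$. So \eqref{eq:GG0} and \eqref{eq:sugawara} give
\[
Y\equiv2D\,\omega_\fs-2\Omega_\fb+2\Omega_F+\Omega_{F_1}-\Omega_{F_2}+2kT_1-k\,\partial h .
\]
We substitute \eqref{eq:conf} and its instances
\[
\Omega_{F_1}+hh=2nT_1,\qquad\Omega_{F_2}+\Omega_{r-2}=2(D-4)T_2 .
\]
The coefficient of $T_1$ becomes $4(D-2)+2n+2k=2D$, and that of $T_2$ becomes $4(D-2)-2(D-4)=2D$. Since $\omega_\fs+T\equiv\omega$, the two sides of \eqref{eq:Y} differ by an element of $R$. The terms $\omega_\fs$ and $\Omega_\fb$ cancel in this difference, so it lies in $V^k(\fa)\otimes\cF$. By Lemma \ref{lem:ideal} it lies in $I$.

The part of \eqref{eq:GG0} which is symmetric in $\sigma,\tau$ equals $\frac n2(u,v)\partial X_{\sigma\tau}+X_{\sigma\tau}J(u,v)$. The skew part is determined by \eqref{eq:Y}, because $u_-\otimes u_+$ generates the $\so_r$-module $\C^r\otimes\C^r$. Thus the operator products close, and $X,J,G,\omega$ strongly generate $\cD$. The fields $G$ are primary since $\cK$ vanishes in weight $\frac12$, and \eqref{eq:GG2} is non-degenerate. So Theorem \ref{thm:unique} applies.
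\end{proof}

\subsection{A trace identity}
Consider the shifted grading
\[
\Delta=L_0-\tfrac12h_0 .
\]
The modes $\psi^a(u_+)_{-1/2}$ have degree zero. All other creation modes of the generators of $\cV$ have degree at least $\frac12$. So $\Delta$ is non-negative on $\cV$, with finite-dimensional eigenspaces. Its kernel is the exterior algebra on the $\psi^a(u_+)$.

\begin{proposition}\label{prop:trace}
Let $N$ be a non-zero subquotient of the $\cD$-module $\cK/I$. Then $\Delta$ has a non-zero kernel on $N$.
\end{proposition}
\begin{proof}
Let $N_0$ be the eigenspace of the smallest eigenvalue $\Delta_0$ of $\Delta$ on $N$. It is killed by the modes which lower $\Delta$. These include all positive modes of the currents, and $J(u_+,u)_0$ for $u\perp u_\pm$. Hence $\Omega_r$ acts on $N_0$ as $h_0(h_0+r-2)+\Omega_{r-2}$, where Casimir fields now stand for their zero modes.

The finite-dimensional space $N_0$ is stable under $\fb\oplus\C h_0\oplus\so_{r-2}$, and under the operators
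\[
A_\sigma=G_\sigma(u_+)_{(0)},\qquad B_\sigma=G_\sigma(u_-)_{(1)},
\]
which have degree zero. The commutator formula together with \eqref{eq:GG1} gives
\[
[B_-,A_+]-[B_+,A_-]=Y_{(1)}-2kh_0 .
\]
By \eqref{eq:Y}, the right-hand side acts on $N_0$ as
\[
2D\big(\Delta_0+\tfrac12h_0\big)-2\Omega_\fb-2h_0(h_0+r-2)-\Omega_{r-2}-h_0^2-kh_0 .
\]
Taking the trace and inserting $k=4-r-2n$, we obtain
\begin{equation}\label{eq:trace}
\operatorname{tr}_{N_0}\Big(2D\Delta_0-2\Omega_\fb-\Omega_{r-2}+3h_0(n-h_0)\Big)=0 .
\end{equation}

The operator in \eqref{eq:trace} is a scalar on each irreducible $\fb\oplus\C h_0\oplus\so_{r-2}$-submodule of $N_0$. Take such a submodule, with highest weight $(p,j,\mu)$, and put $|\mu|=\sum|\mu_i|$. Its highest weight vector is one for $\widehat\fb\oplus\widehat{\so}_r$. By integrability and Proposition \ref{prop:simple},
\[
0\leq j\leq n,\qquad|\mu_i|\leq n,\qquad p+2\leq r+2n\leq2D-3 .
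\]
In particular, $c(\mu)\leq(D-4)|\mu|$ by \eqref{eq:casimir}.

As $\cV$ is completely reducible over $\widehat\fb\oplus\widehat{\so}_r$, it contains a highest weight vector of the same weight and the same degree $\Delta_0$. The factor $\bL$ contributes at least $p$ to this degree, by Proposition \ref{prop:simple}. The factor $\cF$ contributes at least $\frac12|\mu|$. Thus
\begin{equation}\label{eq:bound}
\Delta_0\geq p+\tfrac12|\mu| .
\end{equation}
The scalar in question is therefore
\[
2D\Delta_0-p(p+2)-c(\mu)+3j(n-j)\geq2D\Delta_0-(2D-3)\big(p+\tfrac12|\mu|\big)\geq3\Delta_0 .
\]
Now \eqref{eq:trace} forces $\Delta_0=0$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $r\geq3$ and $\ell\geq0$. Then $H^j(\cV)=0$ for $j\neq0$, $H^0(\cV)=\cK/I$, and $H^0(\cV)^{O_n}\simeq\W_\ell$.
\end{theorem}
\begin{proof}
The kernel of $\Delta$ on $\cK$ is spanned by $\one$ and $\psi^1(u_+)\cdots\psi^n(u_+)$, and $O_n$ acts on the second vector by the determinant. Since $\fa_-$ raises $\Delta$, no non-zero vector of this kernel lies in $R$.

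We apply Proposition \ref{prop:trace} three times. First, $R/I=0$, which gives the first two assertions by \eqref{eq:H0}. Second, $(\cK/I)^{O_n}/\cD=0$. Third, every non-zero ideal of $\cD$ contains $\one$. So $\cD$ is a simple quotient of $\W^\ell$ by Proposition \ref{prop:map}.
\end{proof}

The isomorphism is $O_r$-equivariant. By Proposition \ref{prop:simple}, the affine subalgebra of $\W_\ell$ is $L_s(\fb)\otimes L_n(\so_r)$, and $\W_\ell$ is completely reducible over it.

\begin{corollary}\label{cor:main}
Let $r\geq3$ and $\ell\geq0$.
\begin{enumerate}[leftmargin=*]
\item The algebra $\W_\ell$ has a $\frac12\Z_{\geq0}$-graded module with finite-dimensional graded pieces on which $L_0$ is not semisimple.
\item The maximal ideal of $\W^\ell$ is generated by that of its affine subalgebra.
\item If $r$ is odd, the associated variety of $\W_\ell$ is the nilpotent cone of $\fb$.
\end{enumerate}
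\end{corollary}
\begin{proof}
(1) Let $M$ be as in Proposition \ref{prop:log}. Then $H^0(M\otimes\cF)$ is a graded module over $H^0(\cV)$. There are no ghosts in the lowest degree of the relative complex, so its top space consists of the $\fa$-invariants in the top space of $M$. On it $\omega_{(1)}$ acts as the Sugawara operator of $\fs$. Hence $x$ and $y$ span a Jordan block.

(2) The maximal ideal of $V^s(\fb)\otimes V^n(\so_r)$ vanishes in weights $\leq2$. By (1), $\omega$ is not in the affine subalgebra of $\W_\ell$, as it would then act semisimply on the above top space. So $\W^\ell\to\W_\ell$ is injective in weights $\leq2$, and \eqref{eq:GG1} and \eqref{eq:Y} hold in $\W^\ell$.

Let $\W'$ be the quotient of $\W^\ell$ by the ideal in question. It is completely reducible over $L_s(\fb)\otimes L_n(\so_r)$, with the same bounds on highest weights as before \cite{AdM}. Modulo negative modes of currents, $\W'$ is spanned by monomials in derivatives of $G$ and $\omega$. Each factor of such a monomial, of weight $(p,j,\mu)$, has $\Delta\geq |p|+\frac12|\mu|$. So \eqref{eq:bound} holds in $\W'$. The proof of Proposition \ref{prop:trace} now shows that every non-zero ideal of $\W'$ contains $\one$.

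(3) The nilradical of $\W_\ell/C_2(\W_\ell)$ is a Poisson ideal. It contains the currents $J$ by integrability. Hence it contains the fields $G$, and so it contains $Y$. It also contains $\Omega_\fb$, because the associated variety of $L_s(\fb)$ lies in the nilpotent cone \cite{A2}. By \eqref{eq:Y} it contains $\omega$. So the associated variety is a closed $SL_2$-stable subset of the nilpotent cone of $\fb$.

It remains to see that it is not a point. Since $s\notin\Z$, the vectors $e_{-1}^N\one$ are non-zero. They are killed by $L_0-\frac12H_0$, whereas this operator is $\geq1$ on $C_2(\W_\ell)$. So $e$ is not nilpotent modulo $C_2(\W_\ell)$.
\end{proof}

\section{Comparison of the two cosets}

In this section $\ell\geq1$, so that $n\geq3$. Let $M$ be one of the tilting modules $\bL$ and $\bL'$ of Proposition \ref{prop:tilting}, and consider the homomorphism
\[
\pi_M\colon M^{\fa[t]}\longrightarrow H^0\big(M\otimes L_r(\fa)\big),\qquad v\mapsto v\otimes\one .
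\]
The $O_n$-invariants of its source are $\cC^\sharp$ and $\cC$, respectively. By Theorem \ref{thm:main}, Lemma \ref{lem:fermion} and complete reducibility over $\widehat\fb\oplus\widehat{\so}_r$, the $O_n$-invariants of its target are $\cA^\sharp$ and $\cA$.

\subsection{The kernel}

\begin{proposition}\label{prop:kernel}
The map $\pi_M$ is surjective. Its kernel is non-zero and vanishes in conformal weights less than $\frac12(r+1)(r+5)$.
\end{proposition}
\begin{proof}
Let $N$ be the kernel of $V^r(\fa)\to L_r(\fa)$. The module $M\otimes N$ is tilting, so $H^1(M\otimes N)=0$. The long exact sequence and Theorem \ref{thm:semi}(2) give the surjectivity.

Let $m_\lambda(q)$ be the graded multiplicity in $M/\fa_-M$ of the dual of the irreducible $\fa$-module of highest weight $\lambda$. Then $m_\lambda(q)=O(q^{d(\lambda)})$. Since $M$ is self-dual, $m_0(q)=\ch M^{\fa[t]}$.

Let $w$ run over the shortest representatives of the cosets of the finite Weyl group in the affine one. Let $\lambda_w$ and $e_w$ be the finite part and the depth of the weight obtained from the highest weight of $L_r(\fa)$ by the dot action of $w$. The Euler--Poincar\'e principle, the freeness of $M$ and the Weyl--Kac formula give
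\[
\ch H^0\big(M\otimes L_r(\fa)\big)=\sum_w(-1)^{l(w)}q^{e_w}m_{\lambda_w}(q).
\]
Therefore
\begin{equation}\label{eq:kernel}
\ch\ker\pi_M=-\sum_{w\neq1}(-1)^{l(w)}q^{e_w}m_{\lambda_w}(q).
\end{equation}

Along a reduced expression of $w$, each step raises $\lambda_w$ in the dominance order and raises $e_w$ by at least one. The elements of length one and two are listed below, with trailing zeros omitted.
\[
\begin{array}{c|c|c|c}
n&\lambda_w,\ l(w)=1&e_w,\ l(w)=1&\lambda_w,\ l(w)=2\\\hline
3&(2r+1)&2r+1&(2r+2)\\
4&(r+1,\pm(r+1))&r+1&(r+2,\pm(r+2)),\ (2r+2)\\
5&(r+1,r+1)&r+1&(r+2,r+1)\\
6&(r+1,r+1)&r+1&(r+2,r+1,\pm1)\\
\geq7&(r+1,r+1)&r+1&(r+2,r+1,1)
\end{array}
\]
Let $\nu$ be the weight in the second column, with the plus sign if $n=4$, and let $e_\nu$ be its depth. One reads off that
\[
N_1:=d(\nu)+e_\nu\geq\tfrac12(r+1)(r+5),
\]
and that $d(\lambda_w)>d(\nu)$ if $l(w)=2$. By monotonicity of $d$, all terms of \eqref{eq:kernel} with $l(w)\geq2$ are $O(q^{N_1+2})$. The terms with $l(w)=1$ are $O(q^{N_1})$ and have non-negative coefficients. This proves the vanishing.

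As $\ker\pi_{\bL'}\subset\ker\pi_{\bL}$, it remains to show that $\nu$ is a highest weight of $\bL'/\fa_-\bL'\simeq\overline\bL{}^{\,\fb}$ in degree at most $d(\nu)+1$. By Lemma \ref{lem:low} it suffices to find a $\fb$-invariant $\fa$-highest weight vector of this weight and degree in $\Lambda$. Let $v_1,v_2\in\C^n$ have the weights $(1,0,\dots)$ and $(0,1,0,\dots)$. For $n=3$ let $v_0$ have weight zero. Define the $\fb$-invariant elements
\begin{align*}
P_j(v)&=\prod_{i=1}^jQ_{+,-i}(v)\,Q_{-,-i}(v),\\
[v,v']_{i,i'}&=\sum_{\sigma,\tau}\epsilon_{\sigma\tau}Q_{\sigma,-i}(v)\,Q_{\tau,-i'}(v').
\end{align*}
Then we take
\[
\begin{cases}
P_j(v_1)P_j(v_2)&\text{if }n\geq4,\ r=2j-1,\\
P_j(v_1)P_j(v_2)\big([v_1,v_2]_{j+1,j+2}-[v_2,v_1]_{j+1,j+2}\big)&\text{if }n\geq4,\ r=2j,\\
P_r(v_1)\,[v_1,v_0]_{r+1,1}&\text{if }n=3 .
\end{cases}
\]
These are non-zero highest weight vectors of weight $\nu$. Their degrees are $d(\nu)$, $d(\nu)+1$ and $d(\nu)+1$, respectively.
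\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:cosets}
Let $r\geq3$ and $\ell\geq1$.
\begin{enumerate}[leftmargin=*]
\item The algebras $\cA^\sharp$ and $\cA$ are simple. The maps $\pi_{\bL}$ and $\pi_{\bL'}$ restrict to surjections $\cC^\sharp\to\cA^\sharp$ and $\cC\to\cA$, bijective in conformal weights less than $\frac12(r+1)(r+5)$.
\item Neither surjection is injective. Hence $\cC^\sharp\not\simeq\cA^\sharp$ and $\cC\not\simeq\cA$.
\item The algebras $\cC^\sharp$ and $\cC$ are not lisse.
\item The algebra $\cA$ is $\Z_{\geq0}$-graded of CFT type, has $\cA_1=0$, and is not rational.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Complete reducibility over the affine subalgebra and averaging over $O_r$ give an $\cA$-linear projection $\W_\ell\to\cA$, and likewise for $\cA^\sharp$. A subalgebra of a simple vertex algebra admitting such a projection is simple \cite[Lemma 2.2]{ACKLS}. The rest follows from Proposition \ref{prop:kernel} by taking $O_n$-invariants.

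(2) The ideal $\ker\pi_{\bL'}$ is non-zero and stable under $O_n/SO_n$, so it contains an eigenvector $v\neq0$. Since $\bL$ is simple, not all products $v_{(j)}v$ vanish \cite[Proposition 11.9]{DL}. They are $O_n$-invariant and lie in the kernel. Thus $\cC$ and $\cC^\sharp$ are not simple, while $\cA$ and $\cA^\sharp$ are.

(3) Let $M_j$ be the space of $\widehat\fa$-highest weight vectors of weight $\lambda=(2j,0,\dots,0)$ in $\bL'$. It is a $\cC$-module. The vector $P_j(v_1)$ has degree $d(\lambda)$, so by Lemma \ref{lem:low} this highest weight occurs in $\bL'/\fa_-\bL'$. As $\bL'$ is self-dual, $M_j\neq0$.

The shifted level of $E$ is $2-D<0$. So the conformal vector of $\cC$ acts on $M_j$ with eigenvalues at least
\[
\frac{c(\lambda)}{2(D-2)}=\frac{j(2j+n-2)}{D-2}.
\]
Hence the lowest conformal weights of the modules $M_j$ are unbounded, and Zhu's algebra of $\cC$ is infinite-dimensional. This is impossible for a lisse vertex algebra \cite{DLM}. The same argument, with $\bL$ in place of $\bL'$, applies to $\cC^\sharp$.

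(4) The element $-1\in SL_2$ acts on $\W_\ell$ as $(-1)^{2L_0}$, so $\cA$ is $\Z_{\geq0}$-graded, with $\cA_0=\C\one$. The weight one space of $\W_\ell$ is the semisimple Lie algebra $\fb\oplus\so_r$, so $\cA_1=0$.

In the module of Corollary \ref{cor:main}(1), consider the space of $\so_r[t]$-invariant $\widehat\fb$-highest weight vectors of weight $n-2$. It is a graded $\cA$-module, bounded below, and it contains $x$ and $y$. On it the conformal weight operator of $\cA$ differs from $L_0$ by a scalar, so it is not semisimple. Since the graded modules of a rational vertex algebra are direct sums of ordinary ones \cite{DLM}, the algebra $\cA$ is not rational.
\end{proof}

\end{document}
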